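\documentclass[11pt]{amsart}
\usepackage{latexsym}
\usepackage{amsmath}
\usepackage{amssymb}

\newcommand{\eproof}{\mbox{\ }\hfill $\Box$ \par \vskip 10pt}
\newcommand{\Op}{{\rm Op}_h}
\newcommand{\im}{{\rm Im}\,}
\newcommand{\re}{{\rm Re}\,}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{lemma}[Theorem]{Lemma}
\newtheorem{prop}[Theorem]{Proposition}

\numberwithin{equation}{section}

\def\cal{\mathcal}

\begin{document}

\title[Localization of the elastic transmission eigenvalues]{Optimal localization of the elastic transmission eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We locate the transmission eigenvalues $\tau$ of two isotropic elastic media which fill a smooth bounded domain in $\mathbb{R}^d$, $d\ge 2$, have the same Lam\'e parameters, and have different densities on the boundary. We show that always $|\im\tau|\le C(1+|\tau|)^{1/3}$. The eigenvalues lie in a logarithmic region if the ratio of the densities avoids an explicit critical value, and in a strip if it stays above this value. Examples on the ball show that the critical value is exact, that the strip and the logarithm are attained, and that no exponent smaller than $1/3$ is valid locally uniformly in the coefficients.
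\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\mathbb{R}^d$, $d\ge 2$, be a bounded domain whose boundary $\Gamma$ is of class $C^\infty$. Given real-valued Lam\'e parameters $\lambda,\mu\in C^\infty(\overline\Omega)$, put
$$\Delta_{\lambda,\mu}u={\rm div}\left(\lambda({\rm div}\,u)I_d+\mu(\nabla u+(\nabla u)^t)\right).$$
Let $n_1,n_2\in C^\infty(\overline\Omega)$ be two densities. We assume throughout that
\begin{equation}\label{eq:1.1}
\mu,\ \lambda+\mu,\ n_1,\ n_2>0\quad\mbox{in }\overline\Omega,\qquad n_1\neq n_2\quad\mbox{everywhere on }\Gamma.
\end{equation}
A number $\tau\in\mathbb{C}\setminus 0$ is a {\it transmission eigenvalue} if there is a non-zero pair $u_1,u_2\in L^2(\Omega;\mathbb{C}^d)$ such that
\begin{equation}\label{eq:1.2}
\left\{
\begin{array}{l}
(\Delta_{\lambda,\mu}+\tau^2n_j)u_j=0\quad\mbox{in}\quad\Omega,\quad j=1,2,\\
u_1-u_2\in H^2_0(\Omega;\mathbb{C}^d).
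\end{array}
\right.
\end{equation}
The second line says that the two waves have the same displacement and the same traction on $\Gamma$. Thus, away from the Dirichlet spectra, $\tau$ is a transmission eigenvalue when the difference of the two elastic Dirichlet-to-Neumann (DN) maps has a kernel. The problem is not self-adjoint, and our aim is to find how far from the real axis its eigenvalues can be.

The answer depends on the position of the density contrast $q$ with respect to a critical value $q_c$. These are the functions on $\Gamma$ given by
$$q=\frac{\max(n_1,n_2)}{\min(n_1,n_2)}>1,\qquad q_c=1+\left(\sqrt{1+\lambda/\mu}-1\right)_+^2,$$
where $t_+=\max(t,0)$. We will prove the following

\begin{Theorem}\label{main}
Assume (\ref{eq:1.1}). There is a constant $C>0$ such that every transmission eigenvalue satisfies
\begin{equation}\label{eq:1.3}
|\im\tau|\le C(1+|\tau|)^{1/3}.
\end{equation}
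If $q\neq q_c$ everywhere on $\Gamma$, then
\begin{equation}\label{eq:1.4}
|\im\tau|\le C\log(2+|\tau|).
\end{equation}
If $q>q_c$ everywhere on $\Gamma$, in particular if $\lambda\le 0$ on $\Gamma$, then
\begin{equation}\label{eq:1.5}
|\im\tau|\le C.
\end{equation}
In each case $C$ can be taken uniform on compact subsets of $C^\infty(\overline\Omega)^4$ consisting of coefficients which satisfy the hypotheses.
\end{Theorem}

No assumption is made on the shape of $\Gamma$ or on the rays. The next theorem shows in what sense the three bounds are optimal.

\begin{Theorem}\label{ball}
Let $\Omega$ be the unit ball and let the coefficients be constant, with $n_1<n_2$.

{\rm (a)} Fix $\lambda>0$, $\mu$ and $n_1$. There are $c>0$, densities $n_2^{(l)}\to q_cn_1$, and transmission eigenvalues $\tau_l$ of the pairs $(n_1,n_2^{(l)})$, such that $|\tau_l|\to\infty$ and $\im\tau_l\ge c|\tau_l|^{1/3}$.

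{\rm (b)} If $q<q_c$, there are transmission eigenvalues $\tau_l$ with $|\tau_l|\to\infty$ such that $\im\tau_l/\log|\tau_l|$ has a positive limit.

{\rm (c)} If $\sqrt q$ is irrational, there are transmission eigenvalues $\tau_l$ with $|\tau_l|\to\infty$ such that $\im\tau_l$ has a positive limit.
\end{Theorem}

For instance, $q_c=4-2\sqrt2\approx 1.17$ when $\lambda=\mu$. For such a ball the eigenvalues stay in a strip if the densities differ by 18\%, and leave every strip if they differ by 17\%. Note that in (a) the medium varies with $l$. We do not know whether the exponent $1/3$ is attained by a single medium. The proof of Theorem \ref{main} only needs the Lam\'e parameters of the two media to agree near $\Gamma$, but we do not treat media whose Lam\'e parameters differ on $\Gamma$.

Locating the transmission eigenvalues is the first of the two main questions on this spectrum formulated in \cite{PV1}. For the Helmholtz equation, parabolic eigenvalue-free regions were found in \cite{HKOP} and \cite{V1}. Vodev \cite{V2} then proved that the eigenvalues lie in a strip whenever the two refraction indices differ on $\Gamma$. He also obtained a logarithmic region for certain contrasts in the leading coefficient. The ball had been treated in \cite{PV2}, and the acoustic analog of Theorem \ref{ball}(c) is in \cite{LC}. The strip is what makes the time-domain sampling method of \cite{CMS} work. For the Maxwell system a parabolic region is given in \cite{V3}.

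In elasticity, discreteness of the spectrum and existence of real eigenvalues are known under sign conditions on the contrasts (see \cite{BCG} and its references). Our starting point is the paper \cite{V4}, where Vodev approximates the elastic DN map for $|\im\tau|\ge|\tau|^{3/5+\epsilon}$ and points to eigenvalue-free regions as the use of such approximations. His error is estimated from $H_h^3$ to $L^2$. This does not allow one to invert the difference of the two DN maps, which has order $-1$. To our knowledge no parabolic eigenvalue-free region for (\ref{eq:1.2}) has been published. Theorems \ref{main} and \ref{ball} show that the acoustic theorem of \cite{V2} extends to elasticity for large contrasts and fails for small ones when $\lambda>0$.

The cause is a Brewster angle produced by the coupling of P and S waves. It exists when $q\le q_c$, and it reaches grazing incidence for the fastest wave when $q=q_c$. We build no parametrix. Instead we show that the Cauchy data of eigenfunctions with $\im\tau\to\infty$ concentrate at the Brewster angle, and there we reduce (\ref{eq:1.2}) to a scalar boundary problem. The role of the Lopatinski determinant is the same as in Kreiss's theory \cite{K}. The estimate at the glancing points in Section 5 adapts an idea of \cite{V2}, the fourth order equation in Section 4 goes back to \cite{RS}, and the decoupling in Section 6 is Taylor's \cite{T}. The hardest case is a grazing Brewster angle, where the scalar problem has a damping coefficient which may change sign. Scalar problems with a Lopatinski determinant vanishing at glancing points were studied by Eskin \cite{E}, whose results we do not use. We treat this case by two commutations and energy estimates, which require no convexity of $\Gamma$.

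\section{Preliminaries}

In this section the coefficients are constants and $n_1\neq n_2$. Fix a unit vector $\nu\in\mathbb{R}^d$, a real vector $\beta\perp\nu$, and a point $z$ of the arc $Z=\{|z|=1,\ \re z\ge 0,\ \im z\ge 0\}$. Put $r=|\beta|^2$ and
$$k_{j,s}=\frac{n_j}{\mu},\qquad k_{j,p}=\frac{n_j}{\lambda+2\mu},\qquad \rho_{j,a}=\sqrt{z^2k_{j,a}-r},\quad a=s,p.$$
The root is taken in the closed first quadrant, so it is continuous in all the variables. Let $P(\xi)=\mu\xi^2I_d+(\lambda+\mu)\xi\otimes\xi$, where $\xi^2=\sum\xi_k^2$. With $D_1=-i\partial_{x_1}$, the system
$$\left(P(\nu D_1+\beta)-z^2n_j\right)u(x_1)=0$$
is equivalent to $D_1V=A_jV$, where $V=(u,D_1u)$ and $A_j$ is a $2d\times 2d$ matrix. We have
$$\left(((\lambda+2\mu)\xi^2-z^2n)I_d-(\lambda+\mu)\xi\otimes\xi\right)(P(\xi)-z^2n)=(\mu\xi^2-z^2n)((\lambda+2\mu)\xi^2-z^2n)I_d,$$
and therefore $(A_j^2-\rho_{j,s}^2)(A_j^2-\rho_{j,p}^2)=0$. Since $\rho_{j,s}^2\neq\rho_{j,p}^2$, the matrices
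$$\Pi_{j,p}=\frac{A_j^2-\rho_{j,s}^2}{\rho_{j,p}^2-\rho_{j,s}^2},\qquad \Pi_{j,s}=I_{2d}-\Pi_{j,p}$$
are projections, of ranks $2$ and $2d-2$. They commute with $A_j$, are smooth in all the variables, and satisfy
\begin{equation}\label{eq:2.1}
A_j^2\Pi_{j,a}=\rho_{j,a}^2\Pi_{j,a}.
\end{equation}

The space $\ker(A_j-\rho_{j,a})$ consists of the Cauchy data of the waves $ge^{i\rho_{j,a}x_1}$, where $g$ is orthogonal (in the bilinear sense) to $\rho_{j,s}\nu+\beta$ if $a=s$, and parallel to $\rho_{j,p}\nu+\beta$ if $a=p$. Set
$${\cal E}_j=\ker(A_j-\rho_{j,s})\oplus\ker(A_j-\rho_{j,p})=\bigcap_{a=s,p}\ker\left((A_j-\rho_{j,a})\Pi_{j,a}\right).$$
The range of $\Pi_{1,p}$ consists of the data of the fields $(\nu D_1+\beta)\varphi$ with $D_1^2\varphi=\rho_{1,p}^2\varphi$. On this range we use the coordinates $\varphi_0=\varphi(0)$, $\varphi_1=D_1\varphi(0)$, and we extend them to $\mathbb{C}^{2d}$ by composing with $\Pi_{1,p}$. Finally, introduce the functions
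$$X_a=n_2\rho_{1,a}-n_1\rho_{2,a},\qquad {\cal L}=r(n_2-n_1)^2+X_sX_p.$$

\begin{lemma}\label{2.1}
We have ${\cal E}_1\cap{\cal E}_2\neq\{0\}$ if and only if ${\cal L}=0$. If $X_s\neq 0$, the space
\begin{equation}\label{eq:2.2}
{\cal E}_2\cap\left(\ker(A_1-\rho_{1,s})\oplus{\rm Ran}\,\Pi_{1,p}\right)
\end{equation}
is a line. On this line $\varphi_0\not\equiv 0$ and $\varphi_1=b\varphi_0$, where
\begin{equation}\label{eq:2.3}
b=\frac{1}{n_2}\left(n_1\rho_{2,p}-\frac{r(n_2-n_1)^2}{X_s}\right)=\rho_{1,p}-\frac{{\cal L}}{n_2X_s}.
\end{equation}
\end{lemma}

{\it Proof.} Write $\beta=\sqrt r\,e$ with a unit vector $e\perp\nu$. An element of (\ref{eq:2.2}) is the common Cauchy datum of two fields
$$u_1=(\nu D_1+\beta)\varphi+g_1e^{i\rho_{1,s}x_1},\qquad u_2=\psi(\rho_{2,p}\nu+\beta)e^{i\rho_{2,p}x_1}+g_2e^{i\rho_{2,s}x_1},$$
where $\psi\in\mathbb{C}$, $g_j=t_j(\rho_{j,s}e-\sqrt r\,\nu)+g_j'$ and $g_j'\perp\nu,e$. The components orthogonal to $\nu$ and $e$ give $g_1'=g_2'$ and $\rho_{1,s}g_1'=\rho_{2,s}g_2'$, so $g_j'=0$.

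Two fields have the same Cauchy data if and only if their values, divergences and curls agree at $x_1=0$. The divergences agree when $n_1\varphi_0=n_2\psi$, and the curls when $n_1t_1=n_2t_2$. So we can write $(\varphi_0,\psi)=\alpha(n_2,n_1)$ and $(t_1,t_2)=t(n_2,n_1)$. The values then agree when
$$\varphi_1-n_1\rho_{2,p}\alpha-\sqrt r(n_2-n_1)t=0,\qquad \sqrt r(n_2-n_1)\alpha+X_st=0.$$
This proves the second assertion. The space ${\cal E}_1\cap{\cal E}_2$ is obtained by imposing $\varphi_1=\rho_{1,p}n_2\alpha$, which leaves a system for $(\alpha,t)$ with determinant ${\cal L}$.
\eproof

Put $k_*=\min(k_{1,p},k_{2,p})$, the smallest of the four numbers $k_{j,a}$.

\begin{lemma}\label{2.2}
The zeros of ${\cal L}$ in $\{r\ge 0,\ z\in Z\}$ are as follows. If $q>q_c$ there are none. If $q=q_c$ the only one is $(r,z)=(k_*,1)$. If $q<q_c$ the only one is $(r_B,1)$ with some $0<r_B<k_*$, and there $\partial_r{\cal L}\neq 0$ and $\partial_z{\cal L}\neq 0$. At every zero we have $X_s\neq 0$.
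\end{lemma}

{\it Proof.} If $r=0$, then $X_a$ is a non-zero multiple of $\sqrt{n_2}-\sqrt{n_1}$, so ${\cal L}\neq 0$. Let $r>0$. Then ${\cal L}=0$ clearly implies $X_s\neq 0$. Define complex angles $\vartheta_{j,a}$ by
$$\sin\vartheta_{j,a}=\frac{\sqrt r}{z\sqrt{k_{j,a}}},\qquad \cos\vartheta_{j,a}=\frac{\rho_{j,a}}{z\sqrt{k_{j,a}}}.$$
Since $|\rho_{j,a}+i\sqrt r|\ge|\rho_{j,a}-i\sqrt r|$, we have $\im\vartheta_{j,a}\le 0$. Set $\Sigma_a=\vartheta_{1,a}+\vartheta_{2,a}$. For fixed $a$, the density $n_j$ is proportional to $\sin^{-2}\vartheta_{j,a}$, and $\rho_{j,a}=\sqrt r\cot\vartheta_{j,a}$. Hence
$$\frac{X_a}{\sqrt r(n_2-n_1)}=\frac{\sin\vartheta_{1,a}\cos\vartheta_{1,a}-\sin\vartheta_{2,a}\cos\vartheta_{2,a}}{\sin^2\vartheta_{1,a}-\sin^2\vartheta_{2,a}}=\cot\Sigma_a.$$
Here the denominator equals $\sin(\vartheta_{1,a}-\vartheta_{2,a})\sin\Sigma_a$ and is not zero. We arrive at
\begin{equation}\label{eq:2.4}
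{\cal L}=r(n_2-n_1)^2\frac{\cos\Theta}{\sin\Sigma_s\sin\Sigma_p},\qquad\Theta=\Sigma_p-\Sigma_s.
\end{equation}

For any $\vartheta\in\mathbb{C}$ we have $2\cosh(\im\vartheta)=|\sin\vartheta-1|+|\sin\vartheta+1|$. For fixed $w\in\mathbb{C}$, the function $t\mapsto|tw-1|+|tw+1|$ is even and convex. So it is non-decreasing for $t>0$, and strictly increasing where it exceeds $2$. Moreover, $\sin\vartheta_{j,s}=\kappa\sin\vartheta_{j,p}$ with $\kappa=\sqrt{\mu/(\lambda+2\mu)}<1$. It follows that $\im\vartheta_{j,p}\le\im\vartheta_{j,s}$, with strict inequality unless $\vartheta_{j,p}$ is real. As the zeros of the cosine are real, ${\cal L}=0$ forces $\vartheta_{1,p}$ and $\vartheta_{2,p}$ to be real. This means that $z=1$ and $r\le k_*$.

In that range the four angles belong to $(0,\pi/2]$, and $0<\Theta<\pi$. For $r<k_*$,
$$2r\partial_r\Theta=-\partial_z\Theta=\sum_{j=1}^2(\tan\vartheta_{j,p}-\tan\vartheta_{j,s})>0,$$
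and $\Theta\to 0$ as $r\to 0$. It remains to compare with $\pi/2$ the number
$$\Theta|_{r=k_*}=\frac{\pi}{2}-\arcsin\kappa+\arcsin(q^{-1/2})-\arcsin(\kappa q^{-1/2}).$$
It decreases strictly in $q$, from $\pi-2\arcsin\kappa$ to $\pi/2-\arcsin\kappa$. If $\lambda\le 0$, that is $\kappa^2\ge 1/2$, it is less than $\pi/2$ for all $q>1=q_c$. If $\lambda>0$, it equals $\pi/2$ for exactly one $q$, which satisfies
$$q^{-1/2}=\kappa\sqrt{1-\kappa^2/q}+\kappa q^{-1/2}\sqrt{1-\kappa^2}.$$
Solving this equation gives $q=1+(\sqrt{\kappa^{-2}-1}-1)^2=q_c$.
\eproof

\section{Some facts about the $h-\Psi$DOs}

We write $\Op(a)$ for the semiclassical Weyl quantization on $\Gamma$ or on $\mathbb{R}^{d-1}$, and $H_h^k$ for the semiclassical Sobolev spaces. Symbols may depend on $h$ and on a normal variable $x_1$. We call a symbol {\it bounded} if all its derivatives are bounded uniformly in $h$. We will use the composition formula, the bound $\|\Op(a)\|\le C\sup|a|+{\cal O}(h^{1/2})$, the sharp G\aa rding inequality and defect measures (see Chapters 4, 5 and 14 of \cite{Z}). We also need a commutator estimate for a regularized absolute value.

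\begin{lemma}\label{3.1}
Let $B_0$ and $M$ be the quantizations of bounded scalar symbols on $T^*\mathbb{R}^{d-1}$, the first one real, and let $E=(B_0^2+h^{2/3})^{1/2}$. Then $\|[E,M]\|_{L^2\to L^2}\lesssim h$.
\end{lemma}

{\it Proof.} We have $[B_0,M]={\cal O}(h)$ and $[B_0,[B_0,M]]={\cal O}(h^2)$. Hence, for real $s$,
$$[e^{isB_0},M]=i\int_0^se^{i(s-t)B_0}[B_0,M]e^{itB_0}dt=ise^{isB_0}[B_0,M]+{\cal O}(s^2h^2).$$
Let $\Phi(t)=(t^2+h^{2/3})^{1/2}$. By scaling, $\Phi''(t)=\int e^{ist}\psi(s)ds$ with $\|\psi\|_{L^1}=Ch^{-1/3}$. Writing $\Phi(t)=\Phi(0)-\int(e^{ist}-1-ist)s^{-2}\psi(s)ds$, we obtain
$$[E,M]=\Phi'(B_0)[B_0,M]+{\cal O}(h^{5/3}).$$
The lemma follows because $|\Phi'|\le 1$.
\eproof

\section{A priori estimates}

We will prove Theorem \ref{main} by contradiction. The spectrum is invariant under $\tau\mapsto-\tau$ and $\tau\mapsto\overline\tau$. So, if one of the bounds fails, there is a sequence of eigenvalues with $\re\tau\ge 0$ and $\im\tau\to+\infty$. To obtain the uniformity of $C$, we allow the coefficients to vary along the sequence and to converge in $C^\infty$. We omit the index of the sequence, pass to subsequences freely, and set
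$$h=|\tau|^{-1},\qquad z=h\tau\in Z,\qquad \gamma=\im\tau,\qquad \theta=\im z=h\gamma.$$
We may suppose that $z\to z_0$.

Near $\Gamma$ we use normal coordinates $(x_1,x')$, where $x_1$ is the distance to $\Gamma$, and from now on $D_1=-ih\partial_{x_1}$. Vector fields keep their Cartesian components. The norm and the scalar product in the variable $x'$ are denoted by $\|\cdot\|_0$ and $\langle\cdot,\cdot\rangle_0$. They are taken at $x_1=0$ unless $x_1$ is indicated. The $L^2$ norm in all the variables is denoted by $\|\cdot\|$.

Put $L=-h^2\Delta_{\lambda,\mu}$ and $w=u_1-u_2$. Then
\begin{equation}\label{eq:4.1}
(L-z^2n_2)w=z^2(n_1-n_2)u_1.
\end{equation}
Therefore, in a collar neighbourhood of $\Gamma$,
\begin{equation}\label{eq:4.2}
{\cal M}w=0,\qquad {\cal M}=(L-z^2n_1)|n_1-n_2|^{-1}(L-z^2n_2).
\end{equation}
The system ${\cal M}$ is strongly elliptic and $w\in H_0^2$. Hence $w$, $u_1$ and $u_2$ are smooth up to $\Gamma$. Set
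$$V_j=(u_j,D_1u_j),\qquad F=V_1|_{x_1=0}=V_2|_{x_1=0}.$$

\begin{lemma}\label{4.1}
For small $h$ we have $F\neq 0$. Normalize so that $\|F\|_0=1$. Then there is $\eta\in C_0^\infty(\mathbb{R})$ such that, for every $k$,
\begin{equation}\label{eq:4.3}
\|u_j\|_{H_h^k(\Omega)}\lesssim\gamma^{-1/2},\qquad \left\|(1-\eta(-h^2\Delta_\Gamma))F\right\|_{H_h^k(\Gamma)}\lesssim h^{1/2}.
\end{equation}
If $z_0=1$ and $\gamma\ge h^{-1/3}$, then $u_j={\cal O}(h^\infty)$, with all derivatives, on compact subsets of $\Omega$.
\end{lemma}

{\it Proof.} Put ${\cal U}=\|u_1\|+\|u_2\|$. We first show that
\begin{equation}\label{eq:4.4}
\gamma\,{\cal U}^2\lesssim\|F\|^2_{H_h^2(\Gamma)},
\end{equation}
which implies $F\neq 0$. If $\re z\ge 1/2$, then $\im z^2\ge\theta$, and (\ref{eq:4.4}) follows from the imaginary part of Green's formula. If $\re z\le 1/2$, then $\re z^2\le-1/2$, while the Dirichlet realization of $n_j^{-1}L$ is self-adjoint and bounded from below by $-Ch^2$. Subtract from $u_j$ the function $\phi(x_1/h)u_j(0,x')$, where $\phi$ is a cut-off equal to $1$ near $0$. The resolvent bound then gives $\|u_j\|\lesssim h^{1/2}\|F\|_{H_h^2}$, and (\ref{eq:4.4}) follows since $\gamma\le h^{-1}$.

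Next, apply the elliptic estimates on balls of radius $h$ to the Dirichlet problem (\ref{eq:4.2}) near $\Gamma$, and to (\ref{eq:1.2}) in the interior. In view of (\ref{eq:4.1}), this yields $\|u_j\|_{H_h^k}\lesssim{\cal U}$ for every $k$.

Let $\eta=1$ on $[0,K]$, and set $\Lambda=\phi(x_1)(1-\eta(-h^2\Delta_\Gamma))$ with $\phi$ supported in the collar. Then $\Lambda w\in H_0^2$, and ${\cal M}\Lambda w=[{\cal M},\Lambda]w={\cal O}(h\,{\cal U})$ in every $H_h^k$. G\aa rding's inequality and the spectral theorem give
$$\re\langle{\cal M}\Lambda w,\Lambda w\rangle\ge c\|\Lambda w\|_{H_h^2}^2-C\|\Lambda w\|^2,\qquad K\|\Lambda w\|^2\le C\|\Lambda w\|^2_{H_h^1},$$
with constants independent of $K$. Fix $K$ large. We get $\Lambda w={\cal O}(h\,{\cal U})$ in $H_h^2$, hence in every $H_h^k$ by elliptic regularity. By (\ref{eq:4.1}) the same is true of $\Lambda u_1$. The trace theorem now shows that
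$$\left\|(1-\eta(-h^2\Delta_\Gamma))F\right\|_{H_h^k}\lesssim h^{1/2}{\cal U},\qquad\|F\|_{H_h^2}\lesssim 1+h^{1/2}{\cal U}.$$
Inserting this in (\ref{eq:4.4}) we obtain ${\cal U}\lesssim\gamma^{-1/2}$, and (\ref{eq:4.3}) follows.

Finally, let $z_0=1$ and let $\phi,\widetilde\phi\in C_0^\infty(\Omega)$, with $\widetilde\phi=1$ near ${\rm supp}\,\phi$. Green's formula and interior regularity give $\theta\|\phi u_j\|\lesssim\|[L,\phi]u_j\|\lesssim h\|\widetilde\phi u_j\|$. Each use of this inequality gains a factor $\gamma^{-1}$, so the last assertion follows by iteration.
\eproof

In normal coordinates the symbol of $-ih\nabla$ is $\xi_1\nu(x')+\beta(x,\xi')$, where $\nu$ is the inner unit normal and $\beta\perp\nu$. All the objects of Section 2 thus become functions of $(x,\xi',z)$, and
\begin{equation}\label{eq:4.5}
D_1V_j={\cal A}_jV_j,
\end{equation}
where ${\cal A}_j$ is a tangential $h$-differential operator with principal symbol $A_j$.

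Put $V=(V_1,V_2)$. The notation ${\cal O}(h^k)V$ will stand for $h^k{\cal T}V$, where ${\cal T}(x_1)$ is a family of tangential operators which, together with its $x_1$-derivatives, is bounded from $H_h^{-N}$ to $H_h^N$ for every $N$. By (\ref{eq:4.5}), such a term keeps its form when we apply $D_1$ to it. By Lemma \ref{4.1}, it is ${\cal O}(h^k\gamma^{-1/2})$ in the norm $\|\cdot\|$, and its boundary value is ${\cal O}(h^k)$ in the norm $\|\cdot\|_0$.

\section{Concentration of the Cauchy data}

Let $\mathfrak{m}$ be a defect measure of $F$. This is a non-negative matrix-valued measure on $T^*\Gamma$ such that $\langle\Op(a)F,F\rangle_0\to\int{\rm tr}(a\,d\mathfrak{m})$ for all compactly supported matrix symbols $a$. By (\ref{eq:4.3}), ${\rm tr}\,\mathfrak{m}$ is a probability measure. Denote by ${\cal B}\subset T^*\Gamma$ the zero set of ${\cal L}$ at $x_1=0$, for $z=z_0$ and for the limit coefficients.

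\begin{prop}\label{5.1}
The measure $\mathfrak{m}$ is supported in ${\cal B}$.
\end{prop}

{\it Proof.} Consider the four continuous symbols $C_{j,a}=(A_j-\rho_{j,a})\Pi_{j,a}$, evaluated in the same way as ${\cal L}$. Their common kernel is ${\cal E}_1\cap{\cal E}_2$. By Lemma \ref{2.1}, the matrix $\sum C_{j,a}^*C_{j,a}$ is positive definite outside ${\cal B}$. So it suffices to show that each of the measures ${\rm tr}(C_{j,a}^*C_{j,a}\,d\mathfrak{m})$ vanishes. We fix $j$ and $a$, drop them from the notation, and put $R=\rho^2=z^2k-r$. Let ${\cal G}$ be the glancing set, where the limit of $R|_{x_1=0}$ vanishes. Below $\chi(x,\xi')$ is a real compactly supported symbol, supported in the collar.

Suppose first that $R$ stays away from $0$ on ${\rm supp}\,\chi$, so that $\rho$ is smooth there. Set $y=\Op(\chi(A-\rho)\Pi)V$. By (\ref{eq:2.1}) we have $(A-\rho)\Pi A=-\rho(A-\rho)\Pi$. Hence
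$$D_1y=-\Op(\widetilde\chi\rho)y+{\cal O}(h)V,$$
where $\widetilde\chi\ge 0$ is a cut-off equal to $1$ near ${\rm supp}\,\chi$. Since $\im\rho\ge 0$, the sharp G\aa rding inequality gives $\partial_{x_1}\|y(x_1)\|_0^2\ge-C\|V(x_1)\|_0^2$. Integrating, we get $\|y\|_0^2\lesssim\|V\|^2\lesssim\gamma^{-1}\to 0$. This proves the claim outside ${\cal G}$.

If ${\cal G}\neq\emptyset$, then $z_0=1$ and $\theta\to 0$. Given $\delta>0$, choose $0\le\chi\le 1$ equal to $1$ on $\{0\}\times{\cal G}$ and such that $|R|\le\delta$ on ${\rm supp}\,\chi$ for small $h$. In the rest of the proof $C$ is independent of $\delta$, while the ${\cal O}$ terms may depend on $\delta$. Set $v=\Op(\chi\Pi)V$ and $v'=\Op(\chi A\Pi)V$. By (\ref{eq:2.1}),
$$D_1v=v'+{\cal O}(h)V,\qquad D_1v'=\Op(R)v+{\cal O}(h)V.$$
For small $h$ we have $\|v\|\le C\gamma^{-1/2}$ and $\|\Op(R)v\|\le C\delta\gamma^{-1/2}$. An integration by parts in $x_1$ therefore gives
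$$\|v'\|^2=\langle v,D_1v'\rangle+{\cal O}(h)\le C\delta\gamma^{-1}+{\cal O}(h).$$
Let ${\cal R}_0(x_1)$ be a self-adjoint operator with principal symbol $\re R$, and consider
$${\cal F}(x_1)=\|v'(x_1)\|_0^2+\langle{\cal R}_0v(x_1),v(x_1)\rangle_0.$$
In ${\cal F}'$ the terms containing $h^{-1}{\cal R}_0$ cancel, and $\im R={\cal O}(\theta)$. Hence
$$|{\cal F}(0)|\le C\gamma\|v\|\|v'\|+{\cal O}(\|V\|^2)\le C\delta^{1/2}+o(1).$$
Since $|\langle{\cal R}_0v,v\rangle_0|\le C\delta$, we conclude that $\limsup\|v'\|_0^2\le C\delta^{1/2}$ for $\delta\le 1$. On ${\cal G}$ we have $C_{j,a}=A\Pi$, so our measure gives ${\cal G}$ a mass at most $C\delta^{1/2}$. As $\delta$ is arbitrary, the proof is complete.
\eproof

If $q>q_c$ on $\Gamma$, then ${\cal B}=\emptyset$ by Lemma \ref{2.2}. This contradicts Proposition \ref{5.1} and proves (\ref{eq:1.5}).

\section{Reduction to a scalar problem}

Suppose that (\ref{eq:1.3}) or (\ref{eq:1.4}) fails. Then we can choose the sequence so that
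\begin{equation}\label{eq:6.1}
\gamma/\log(1/h)\to\infty.
\end{equation}
Fix a point $\varpi\in{\rm supp}\,\mathfrak{m}\subset{\cal B}$. By Lemma \ref{2.2} we have $z_0=1$, so $\theta\to 0$. Number the media so that $n_1<n_2$ at the base point of $\varpi$. Then $r\le k_{1,p}$ and $X_s\neq 0$ at $\varpi$, and the three roots $\rho_{1,s}$, $\rho_{2,s}$, $\rho_{2,p}$ are positive there. Near $\varpi$ these roots and the function $b$ of (\ref{eq:2.3}) are smooth, holomorphic in $z$ near $1$, and real for real $z$. In particular their imaginary parts are $\theta$ times bounded symbols. Put $R=z^2k_{1,p}-r$.

We work in a coordinate patch. We say that an identity holds {\it near} $\varpi$ if it holds for small $x_1\ge 0$ after applying $\Op(\chi)$, for every $\chi(x',\xi')$ supported in a sufficiently small neighbourhood of $\varpi$.

\begin{lemma}\label{6.1}
There are a scalar function $v=\Op(a)V_1$, with $a$ bounded and compactly supported, and bounded symbols $R_1$ and $f$, such that near $\varpi$
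\begin{equation}\label{eq:6.2}
{\cal P}v={\cal O}(h^2)V,\qquad{\cal P}:=D_1^2-\Op(R+hR_1),
\end{equation}
and, at $x_1=0$,
\begin{equation}\label{eq:6.3}
F=\Op(f)v+{\cal O}(h),\qquad D_1v=\Op(b)v+{\cal O}(h).
\end{equation}
If the limit of $R$ at $\varpi$ is not zero, we also have, near $\varpi$ at $x_1=0$,
\begin{equation}\label{eq:6.4}
D_1v=\Op(\rho_{1,p})v+{\cal O}(h).
\end{equation}
\end{lemma}

{\it Proof.} Near $\varpi$ the matrix $A_2$ is smoothly conjugate to a block diagonal matrix with scalar blocks $\pm\rho_{2,s}$ and $\pm\rho_{2,p}$. The matrix $A_1$ is conjugate to one with scalar blocks $\pm\rho_{1,s}$ and one more block, which in the coordinates $(\varphi_0,\varphi_1)$ is
$$\left(\begin{array}{cc}0&1\\R&0\end{array}\right).$$
For each $j$ denote this block diagonal matrix by $\widehat A=SA_jS^{-1}$, and set $W=\Op((I+hT)S)V_j$. Then, near $\varpi$,
$$D_1W=\Op(\widehat A+hK)W+{\cal O}(h^2)V,\qquad K=[T,\widehat A]+K_0,$$
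with $K_0$ independent of $T$. Different blocks of $\widehat A$ have disjoint spectra, so we can choose $T$ to make $K$ block diagonal too.

Consider the components $(W_1,W_2)$ of the $2\times 2$ block, and let $(K_{kl})$ be the corresponding block of $K$. Applying $\Op(e^\phi)$ to both components adds $-i\partial_{x_1}\phi$ to $K_{11}$ and to $K_{22}$, and otherwise changes only $K_{21}$. We choose $\phi$, vanishing at $x_1=0$, so that afterwards $K_{11}+K_{22}=0$. Put $v=W_1$. Modulo ${\cal O}(h^2)V$ we have
$$D_1v=W_2+h\Op(K_{11})W_1+h\Op(K_{12})W_2,$$
$$D_1^2v=\Op\left(R+hK_{21}+hK_{12}R\right)v.$$
This is (\ref{eq:6.2}). Moreover, at $x_1=0$,
\begin{equation}\label{eq:6.5}
v=\Op(\varphi_0)F+{\cal O}(h),\qquad D_1v=\Op(\varphi_1)F+{\cal O}(h).
\end{equation}

Now let $W^-$ be the component of $W$ in a block $-\rho$, where $\rho$ is one of $\rho_{1,s}$, $\rho_{2,s}$, $\rho_{2,p}$, and let $K^-$ be the corresponding block of $K$. Note that $\im\rho\ge c\theta$. Given $\chi$ supported close to $\varpi$, extend it to a small interval $0\le x_1\le\epsilon$ by solving $\partial_{x_1}\chi+\{\re\rho,\chi\}=0$. Since $\im\rho={\cal O}(\theta)$ and $h\le\theta$, the function $y=\Op(\chi)W^-$ satisfies
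$$\left(D_1+\Op(\rho-hK^-)\right)y={\cal O}(h\theta)V.$$
Using G\aa rding's inequality and $\gamma\to\infty$, we find
$$\partial_{x_1}\|y(x_1)\|_0^2\ge c\gamma\|y(x_1)\|_0^2-C\theta^2\gamma^{-1}\|V(x_1)\|_0^2.$$
Multiply by $e^{-c\gamma x_1}$, integrate over $[0,t]$, and average over $t\in[\epsilon/2,\epsilon]$. By (\ref{eq:4.3}) and (\ref{eq:6.1}),
\begin{equation}\label{eq:6.6}
\|y\|_0^2\lesssim e^{-c\epsilon\gamma/2}+\theta^2\gamma^{-2}\lesssim h^2.
\end{equation}

Collecting the three blocks, we obtain $\Op(\Xi)F={\cal O}(h)$ near $\varpi$, where $\Xi$ is a $(2d-1)\times 2d$ symbol whose kernel is the space (\ref{eq:2.2}). By Lemma \ref{2.1} the square symbol $(\Xi,\varphi_0)$ is invertible. Let $f$ be the vector such that $\Xi f=0$ and $\varphi_0(f)=1$. Then $\varphi_1(f)=b$. A microlocal inversion, together with (\ref{eq:6.5}), gives (\ref{eq:6.3}).

If the limit of $R$ at $\varpi$ is not zero, it is positive, and the $2\times 2$ block splits into two blocks $\pm\rho_{1,p}$. The principal symbol of the component in the block $-\rho_{1,p}$ is proportional to $\varphi_1-\rho_{1,p}\varphi_0$. The proof of (\ref{eq:6.6}) applies to this component and yields (\ref{eq:6.4}).
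\eproof

By the first identity in (\ref{eq:6.3}), we will contradict $\varpi\in{\rm supp}\,\mathfrak{m}$ as soon as we show that
\begin{equation}\label{eq:6.7}
\|\Op(\chi)v\|_0\to 0\quad\mbox{for some $\chi$ equal to $1$ near $\varpi$.}
\end{equation}

Suppose first that $q\neq q_c$ at the base point of $\varpi$, for the limit coefficients. By Lemma \ref{2.2}, $r<k_{1,p}$ at $\varpi$, so (\ref{eq:6.4}) holds. Comparing it with (\ref{eq:6.3}) we get
$$\Op(\rho_{1,p}-b)\Op(\chi)v={\cal O}(h)\quad\mbox{at}\quad x_1=0.$$
The function $\rho_{1,p}-b={\cal L}/(n_2X_s)$ is real for real $z$, and its $z$-derivative at $\varpi$ is not zero. Therefore $\theta^{-1}\im(\rho_{1,p}-b)$ is a bounded symbol which stays away from $0$ near $\varpi$. G\aa rding's inequality gives $\theta\|\Op(\chi)v\|_0^2\lesssim h$, and (\ref{eq:6.7}) follows. This proves (\ref{eq:1.4}).

If (\ref{eq:1.3}) fails, we can choose the sequence so that $\gamma h^{1/3}\to\infty$. The case $q\neq q_c$ at $\varpi$ has just been excluded. If $q=q_c$ at $\varpi$, then the limits of $R$ and $b$ vanish at $\varpi$, by Lemma \ref{2.2} and (\ref{eq:2.3}). So (\ref{eq:1.3}), and with it Theorem \ref{main}, is a consequence of the following

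\begin{lemma}\label{6.2}
If the limits of $R$ and $b$ vanish at $\varpi$ and $\gamma h^{1/3}\to\infty$, then (\ref{eq:6.7}) holds.
\end{lemma}

\section{Proof of Lemma 6.2}

We will use repeatedly that $\gamma^{-3}\le h$. From now on $b$ denotes the boundary value of this symbol, regarded as independent of $x_1$. Since $b$ is small near $\varpi$ and $\im b={\cal O}(\theta)$, we have there
\begin{equation}\label{eq:7.1}
\im R\ge c\theta,\qquad\im(R-b^2)\ge c\theta.
\end{equation}
Compose $R$, $R_1$ and $b$ with a smooth map which has bounded derivatives, takes values in a small neighbourhood of $(0,\varpi)$, and is the identity near that point. In this way they become bounded symbols, defined for all $x_1\ge 0$ and $(x',\xi')\in T^*\mathbb{R}^{d-1}$, and (\ref{eq:7.1}) holds everywhere. We also multiply $v$ by a cut-off in $x_1$. By the last assertion of Lemma \ref{4.1}, this produces ${\cal O}(h^\infty)$ errors only, which we will not write.

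For any smooth function $u$ of $x_1\ge 0$, with values in $L^2(\mathbb{R}^{d-1})$ and compact support,
$$\im\langle{\cal P}u,u\rangle=h\,\re\langle D_1u,u\rangle_0-\im\langle\Op(R+hR_1)u,u\rangle.$$
In view of (\ref{eq:7.1}) and $\gamma\to\infty$, this gives the energy inequality
\begin{equation}\label{eq:7.2}
c\gamma\|u\|^2\le\re\langle D_1u,u\rangle_0+C\gamma^{-1}\left\|h^{-1}{\cal P}u\right\|^2.
\end{equation}

Write $B=\Op(b)=B_0+i\theta B_1$, where $B_0$ and $B_1$ are self-adjoint with bounded symbols, and set
$$E=(B_0^2+h^{2/3})^{1/2},\qquad G=E-B_0.$$
By the spectral theorem,
\begin{equation}\label{eq:7.3}
E\ge h^{1/3},\qquad B_0\le E,\qquad GB_0G\le h.
\end{equation}
The last inequality holds because, for $t>0$, the number $(t^2+h^{2/3})^{1/2}-t$ is at most $\min(h^{1/3},h^{2/3}/t)$. By Lemma \ref{3.1}, the commutators of $E$ and $G$ with any $h-\Psi$DO having a bounded symbol are ${\cal O}(h)$.

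Take cut-offs $\chi_1,\dots,\chi_4$, independent of $x_1$, equal to $1$ near $\varpi$ and supported close to it, such that $\chi_{k+1}=1$ near ${\rm supp}\,\chi_k$. We will apply (\ref{eq:7.2}) to the four functions
$$v_k=\Op(\chi_k)v,\qquad y_k=(D_1-B)v_k,\qquad g_k=Gv_k,\qquad w_k=(D_1-E)y_k,$$
for $k\le 3$. For all $k\le 4$ their norms are ${\cal O}(\gamma^{-1/2})$, and their boundary values, like those of their $D_1$-derivatives, are ${\cal O}(1)$. The point of this choice is that $y_k$ satisfies an approximate Dirichlet condition, while $w_k$ satisfies a dissipative condition whatever the sign of $\re b$.

Let us first compute the source terms. By (\ref{eq:6.2}),
$${\cal P}v_k=hM_kv_{k+1}+{\cal O}(h^2)V,\qquad{\cal P}y_k=hMv_k+hM_ky_{k+1}+{\cal O}(h^2)V,$$
where $M_k$ and $M=h^{-1}[{\cal P},D_1-B]$ are tangential operators with bounded symbols. Apply $G$ to the first identity and $D_1-E$ to the second. Using that
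$$(D_1-E)v_k=y_k-g_k+i\theta B_1v_k,$$
we obtain
\begin{equation}\label{eq:7.4}
\begin{array}{l}
\|h^{-1}{\cal P}v_k\|\lesssim\gamma^{-1/2},\\[2pt]
\|h^{-1}{\cal P}y_k\|+\|h^{-1}{\cal P}g_k\|\lesssim\|v_k\|+\|y_{k+1}\|+\|g_{k+1}\|+h,\\[2pt]
\|h^{-1}{\cal P}w_k\|\lesssim\|y_k\|+\|g_k\|+\|w_{k+1}\|+\theta\gamma^{-1/2}.
\end{array}
\end{equation}

Next we compute the boundary terms. At $x_1=0$ we have $y_k={\cal O}(h)$ by (\ref{eq:6.3}). The equations for $v_k$ and $y_k$ then give
$$D_1y_k=\Op(R-b^2)v_k+{\cal O}(h),\qquad D_1^2y_k={\cal O}(h).$$
Consequently, at $x_1=0$,
\begin{equation}\label{eq:7.5}
w_k=\Op(R-b^2)v_k+{\cal O}(h),\qquad D_1w_k=-Ew_k+{\cal O}(h).
\end{equation}
Combining these identities with (\ref{eq:7.3}) we find
\begin{equation}\label{eq:7.6}
\begin{array}{l}
\re\langle D_1v_k,v_k\rangle_0\le\langle Ev_k,v_k\rangle_0+Ch,\\[2pt]
\re\langle D_1y_k,y_k\rangle_0\le Ch,\\[2pt]
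\re\langle D_1g_k,g_k\rangle_0=\langle GB_0Gv_k,v_k\rangle_0+{\cal O}(h)\le Ch,\\[2pt]
\re\langle D_1w_k,w_k\rangle_0\le-\langle Ew_k,w_k\rangle_0+Ch\|w_k\|_0\le-\frac12\langle Ew_k,w_k\rangle_0+Ch^{5/3}.
\end{array}
\end{equation}

Put ${\cal X}=\langle Ev_1,v_1\rangle_0$ and $N_k=\|y_k\|^2+\|g_k\|^2$. Inserting (\ref{eq:7.4}) and (\ref{eq:7.6}) in (\ref{eq:7.2}) leads to
\begin{equation}\label{eq:7.7}
\gamma\|v_1\|^2\lesssim{\cal X}+h+\gamma^{-2},
\end{equation}
\begin{equation}\label{eq:7.8}
\gamma N_k\lesssim h+\gamma^{-1}\left(\|v_k\|^2+N_{k+1}\right),
\end{equation}
\begin{equation}\label{eq:7.9}
\gamma\|w_k\|^2+\langle Ew_k,w_k\rangle_0\lesssim h^{5/3}+\gamma^{-1}\left(N_k+\|w_{k+1}\|^2\right).
\end{equation}
By (\ref{eq:7.8}), $N_k\lesssim h\gamma^{-1}+\gamma^{-3}\lesssim h$ for $k\le 3$. Then (\ref{eq:7.9}) gives successively $\|w_3\|^2\lesssim h$ and $\|w_2\|^2\lesssim h^{5/3}$. Using (\ref{eq:7.8}) with $k=1$ together with (\ref{eq:7.7}), we get
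$$N_1\lesssim h\gamma^{-1}+\gamma^{-3}{\cal X}.$$
Finally, (\ref{eq:7.9}) with $k=1$ yields
\begin{equation}\label{eq:7.10}
\langle Ew_1,w_1\rangle_0\lesssim h^{5/3}+\gamma^{-4}{\cal X}.
\end{equation}

It remains to bound the left-hand side from below. At $x_1=0$ write $\Op(R-b^2)=Q_0+i\theta Q_1$, with $Q_0$ and $Q_1$ self-adjoint. By (\ref{eq:7.1}), $Q_1=c+Q_2^2+{\cal O}(h)$, where $c>0$ and $Q_2$ is self-adjoint with a bounded symbol. Lemma \ref{3.1} gives
$$\im\langle Q_0v_1,Ev_1\rangle_0={\cal O}(h),$$
$$\re\langle Q_1v_1,Ev_1\rangle_0=c{\cal X}+\langle EQ_2v_1,Q_2v_1\rangle_0+{\cal O}(h)\ge c{\cal X}-Ch.$$
Hence, by (\ref{eq:7.5}),
$$c\theta{\cal X}\le\im\langle w_1,Ev_1\rangle_0+Ch\le{\cal X}^{1/2}\langle Ew_1,w_1\rangle_0^{1/2}+Ch.$$
Together with (\ref{eq:7.10}) and $\theta=h\gamma$, this implies
$${\cal X}\lesssim\theta^{-2}\langle Ew_1,w_1\rangle_0+\gamma^{-1}\lesssim(h\gamma^3)^{-2}{\cal X}+h^{-1/3}\gamma^{-2}+\gamma^{-1}.$$
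Since $h\gamma^3\to\infty$, the first term on the right can be absorbed, and we obtain ${\cal X}\lesssim\gamma^{-1}$. By (\ref{eq:7.3}),
$$\|v_1\|_0^2\le h^{-1/3}{\cal X}\lesssim(\gamma h^{1/3})^{-1}\to 0,$$
which is (\ref{eq:6.7}).
\eproof

\section{Proof of Theorem 1.2}

Let $H$ be a non-zero spherical harmonic of degree $l$, and put $m=l+d/2-1$. For $\re\tau>0$ and $\im\tau>0$, let
$$\Psi_{j,a}(x)=\psi_{j,a}(|x|)H(x/|x|),\qquad\psi_{j,a}(s)=s^{1-d/2}\,\frac{J_m(\tau\sqrt{k_{j,a}}\,s)}{J_m(\tau\sqrt{k_{j,a}})}.$$
The denominator does not vanish, because the zeros of $J_m$ are real. We have $(\Delta+\tau^2k_{j,a})\Psi_{j,a}=0$. Hence the gradient $\nabla\Psi_{j,p}$ and the divergence-free field
$$U_j=\nabla\left((x\cdot\nabla+d-2)\Psi_{j,s}\right)+\tau^2k_{j,s}\Psi_{j,s}\,x$$
solve the $j$-th equation in (\ref{eq:1.2}). Denoting by $\nabla'$ the gradient on the sphere, we have on $\Gamma$
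$$\nabla\Psi_{j,p}=\psi_{j,p}'(1)Hx+\nabla'H,\qquad U_j=l(l+d-2)Hx+(\psi_{j,s}'(1)+d-2)\nabla'H.$$

For any constants $\alpha$ and $\alpha'$, the two fields $u_j=n_{3-j}(\alpha\nabla\Psi_{j,p}+\alpha'U_j)$ have the same divergence and the same curl on $\Gamma$. So they solve (\ref{eq:1.2}) if their values on $\Gamma$ agree. Set
$$\varrho_{j,a}=i\tau^{-1}\psi_{j,a}'(1),\qquad\widehat X_a=n_2\varrho_{1,a}-n_1\varrho_{2,a}.$$
We conclude that $\tau$ is a transmission eigenvalue if $l=0$ and $\widehat X_p=0$, or if $l\ge 1$ and
\begin{equation}\label{eq:8.1}
\widehat X_p\left(\widehat X_s+i(d-2)(n_2-n_1)\tau^{-1}\right)+l(l+d-2)\tau^{-2}(n_2-n_1)^2=0.
\end{equation}
The asymptotics of Bessel functions used below can be found in Sections 10.17, 10.19 and 10.20 of \cite{O}.

{\it Proof of} (c). Let $l=0$. As $\re\tau\to\infty$ with $\im\tau$ in a compact subset of $(0,\infty)$,
$$\varrho_{j,p}=-i\sqrt{k_{j,p}}\tan\omega_j(\tau)+o(1),\qquad\omega_j(\tau)=\tau\sqrt{k_{j,p}}-(d-1)\pi/4.$$
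Since $\sqrt q$ is irrational, there is a sequence of real numbers $s\to\infty$ along which $\omega_1(s)\to 0$ and $\omega_2(s)\to\pi/2$ modulo $\pi$. Then $\widehat X_p(s+i\zeta)$ converges, locally uniformly in $\re\zeta>0$, to a non-zero multiple of
$$\sqrt q\,\tanh(\zeta\sqrt{k_{1,p}})-\coth(\zeta\sqrt{k_{2,p}}).$$
This function has a positive zero because $q>1$. Hurwitz's theorem gives (c).

For the other two parts we let $l\to\infty$ and write $\tau=mt$. The quantities $\rho_{j,a}$, $X_a$, ${\cal L}$ and $b$ are now evaluated at $z=1$, $r=t^{-2}$. Let $t_0>0$ be such that $k_{j,a}t_0^2>1$. For $t$ in a complex neighbourhood of $t_0$, Debye's expansion gives
\begin{equation}\label{eq:8.2}
\varrho_{j,a}=\rho_{j,a}\,\frac{1-e_{j,a}}{1+e_{j,a}}+{\cal O}(m^{-1}),\qquad e_{j,a}=-ie^{2im\xi_{j,a}(t)},
\end{equation}
as long as $|e_{j,a}|\le 1/2$. Here $\xi_{j,a}$ is a primitive of $\rho_{j,a}$ with respect to $t$, real on the real axis.

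{\it Proof of} (b). Take $t_0=r_B^{-1/2}$, which is a simple zero of ${\cal L}$ by Lemma \ref{2.2}. Put $\ell=2\rho_{1,p}(t_0)>0$, and define $\gamma_m>0$ by $\gamma_me^{\ell\gamma_m}=m$. Thus $\gamma_m\sim\ell^{-1}\log m$. Let $\tau=mt_0+i\gamma_m+\zeta$, with $\zeta$ in a compact set. Then
$$e_{1,p}=-ie^{2im\xi_{1,p}(t_0)}e^{i\ell\zeta}\,\frac{\gamma_m}{m}\,(1+o(1)).$$
The other three exponentials are $o(\gamma_m/m)$, since $\rho_{1,p}(t_0)$ is strictly the smallest root. By (\ref{eq:8.2}), the left-hand side of (\ref{eq:8.1}) equals
$${\cal L}(t)-2n_2\rho_{1,p}X_se_{1,p}+o(\gamma_m/m).$$
Multiply by $m/\gamma_m$, and pass to a subsequence along which $e^{2im\xi_{1,p}(t_0)}$ converges. The limit is $i{\cal L}'(t_0)+ce^{i\ell\zeta}$, where $c\neq 0$ because $X_s(t_0)\neq 0$. This function of $\zeta$ has zeros. By Hurwitz's theorem there are eigenvalues with $\re\tau\sim mt_0$ and $\im\tau=\gamma_m+{\cal O}(1)$, which proves (b).

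{\it Proof of} (a). Put $k=k_{1,p}$ and $t_0=k^{-1/2}$. Let $\tau\sqrt k=m+(m/2)^{1/3}\zeta$, with $\zeta$ in a compact subset of $\{\im\zeta>0\}$. The function $(m/2)^{1/3}J_m(m+(m/2)^{1/3}\zeta)$ converges to ${\rm Ai}(-\zeta)$ locally uniformly in $\mathbb{C}$. Hence
$$\varrho_{1,p}=-i\sqrt k\,(2/m)^{1/3}\left(\Phi(\zeta)+o(1)\right),\qquad\Phi(\zeta)={\rm Ai}'(-\zeta)/{\rm Ai}(-\zeta).$$
For the other three roots, (\ref{eq:8.2}) gives $\varrho_{j,a}=\rho_{j,a}(t_0)+{\cal O}(m^{-2/3})$, uniformly for $n_2$ near $q_cn_1$. So (\ref{eq:8.1}) takes the form
$$\varrho_{1,p}=b(t_0)+{\cal O}(m^{-2/3}).$$

The function $\Phi$ is meromorphic, non-constant, real on the real axis, and has a real zero. By the open mapping theorem and by conjugation, there are $\zeta_0$ with $\im\zeta_0>0$ and a real number $\sigma\neq 0$ such that $-i\Phi(\zeta_0)=\sigma$. On the other hand, $b(t_0)=-{\cal L}(t_0)/(n_2X_s(t_0))$ is a real continuous function of $n_2$ near $q_cn_1$. By (\ref{eq:2.4}) and the end of the proof of Lemma \ref{2.2}, it changes sign at $n_2=q_cn_1$. We can therefore choose $n_2^{(l)}\to q_cn_1$ so that $b(t_0)=\sigma\sqrt k\,(2/m)^{1/3}$. With this choice the equation becomes
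$$-i\Phi(\zeta)=\sigma+o(1).$$
By Hurwitz's theorem it has roots converging to $\zeta_0$. The corresponding eigenvalues satisfy $|\tau|\sim mk^{-1/2}$ and $\im\tau\sim k^{-1/2}(m/2)^{1/3}\im\zeta_0$, which proves (a).
\eproof

\end{document}
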